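\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\fF}{\mathfrak F}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}

\title{Hilbert's fourteenth problem for Zariski-general Nagata actions}
\author{Claude}
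\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mukai proved that the blow-up of $\PP^{r-1}$ at $n$ very general points has a non-finitely generated Cox ring when $\frac1r+\frac1{n-r}\le\frac12$. These rings are counterexamples to Hilbert's fourteenth problem. We determine, in characteristic zero, when ``very general'' can be replaced by ``general''. If the inequality is strict, it suffices that the points stay in linear general position under $N$ Cremona transformations, for an absolute constant $N$. In the three cases of equality, finite generation holds on a Zariski-dense set. The main argument uses relative Manin--Mumford and a rigidity property of the periods of genus one curves through the points.
\end{abstract}

\tableofcontents

\section{Introduction}

Hilbert's fourteenth problem asks whether the ring of invariants of a linear representation is finitely generated. Nagata's negative answer~\cite{Na} is based on the action of $\C^n$ on $\C[x_1,\dots,x_n,y_1,\dots,y_n]$ given by
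\[
x_i\longmapsto x_i,\qquad y_i\longmapsto y_i+t_ix_i .
\]
Its restriction to a subspace $U\subseteq\C^n$ of codimension $r\ge3$ is called a \emph{Nagata action}. For general $U$, the coordinate vectors give $n$ distinct points of $\PP(\C^n/U)=\PP^{r-1}$. Mukai~\cite{Mu} identified the ring of $U$-invariants with the Cox ring of the blow-up at these points.

Mukai also proved that this ring is not finitely generated when $\frac1r+\frac1{n-r}\le\frac12$ and the points are \emph{Cremona general}. This means that they remain in linear general position after every finite sequence of standard Cremona transformations centred at $r$ of them. For the other values of $(r,n)$ the ring is finitely generated for general points; see Castravet and Tevelev~\cite[Theorem~1.3]{CT}.

In Mukai's range, Cremona generality consists of infinitely many conditions, and the configurations violating them are Zariski dense. It is still the standing hypothesis in the study of these blow-ups; see for instance~\cite{ACKM}. Steinberg~\cite{St} and Totaro~\cite{To} found explicit counterexamples over small fields, and Totaro raised the problem of locating the border between finite and infinite generation. These results do not decide whether the \emph{general} Nagata action, in the sense of the Zariski topology, is a counterexample.

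We answer this question for all $r$ and $n$ in Mukai's range. The difficulty is that the smallest cases, such as nine points in the plane, have a negative answer. So one cannot treat ten points by forgetting one of them. Instead we show that finite generation imposes torsion conditions on many genus one curves at once, and we treat their simultaneous occurrence as a problem of unlikely intersections.

\subsection{Main results on finite generation}

Let $r\ge3$ and $n\ge r+3$. We say that $(r,n)$ is of \emph{finite}, \emph{affine} or \emph{indefinite} type according as $\frac1r+\frac1{n-r}$ is greater than, equal to, or less than $\frac12$. The affine pairs are $(3,9)$, $(4,8)$ and $(6,9)$.

Write $X_p$ for the blow-up of $\PP^{r-1}_\C$ at distinct points $p=(p_1,\dots,p_n)$. We call $p$ \emph{$N$-general} if it is in linear general position and remains so after every sequence of at most $N$ standard Cremona transformations. This is a nonempty Zariski-open condition. A prime divisor $D$ is \emph{rigid} if $h^0(kD)=1$ for all $k\ge1$. Its equation occurs, up to a scalar, in every homogeneous generating set of the Cox ring.

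\begin{mainthm}\label{thm:A}
There is an absolute constant $N$ with the following property. If $(r,n)$ is of indefinite type and $p$ is an $N$-general configuration of $n$ points in $\PP^{r-1}$, then $X_p$ has infinitely many rigid prime divisors. In particular, $\Cox(X_p)$ and the ring of invariants of the corresponding Nagata action are not finitely generated.
\end{mainthm}

By base change, the last assertion holds over every field of characteristic zero. The theorem covers $n\ge10$ points in $\PP^2$, $n\ge9$ points in $\PP^3$, and the Nagata actions of $\mathbb G_a^3$ in dimension at least $20$. One cannot take $N=0$, because points on a rational normal curve give finitely generated rings~\cite{CT}. Our proof does not give a numerical value for $N$, and it does not apply in positive characteristic.

For the affine types we obtain an exact criterion. Suppose that the points lie on an elliptic normal curve $C$. A root of $\Pic(X_p)$ is \emph{nodal} if its restriction to the strict transform of $C$ is trivial. The root system and the root lattice $Q$ are recalled in Section~\ref{sec:notation}.

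\begin{mainthm}\label{thm:B}
Let $(r,n)$ be of affine type, and let $p$ consist of $n$ distinct points on a smooth elliptic normal curve in $\PP^{r-1}$. The following are equivalent:
\begin{itemize}
\item[$(i)$] $\Cox(X_p)$ is finitely generated;
\item[$(ii)$] $X_p$ has finitely many rigid prime divisors;
\item[$(iii)$] the nodal roots span $Q\otimes\Q$.
\end{itemize}
\end{mainthm}

\begin{expl}\label{ex:cyclic}
Let $\delta\in Q$ be the null root, and let $\chi\colon Q\to\Pic^0(C)$ be the restriction map. Suppose that $q=\chi(\delta)$ is torsion and $\chi(Q)=\Z q$. For every root $\alpha$, infinitely many of the roots $\alpha+k\delta$ are then nodal. Hence condition $(iii)$ holds.
\end{expl}

These examples are Zariski dense, which leads to the complete answer.

\begin{mainthm}\label{thm:C}
The subspaces $U\subseteq\C^n$ of codimension $r$ with finitely generated ring of invariants are Zariski dense in the Grassmannian if and only if $\frac1r+\frac1{n-r}\ge\frac12$. Thus Mukai's theorem holds on a dense Zariski-open set in all cases except $(r,n)=(3,9),(4,8),(6,9)$, and in these three cases it does not.
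\end{mainthm}

\subsection{Nodal roots and rigidity of periods}

Two geometric facts enter the proof of Theorem~\ref{thm:A}. The first is Corollary~\ref{cor:index}: for points on a genus one curve, finiteness of the set of rigid divisors forces the nodal reflections to generate a subgroup of finite index in the Weyl group. In the affine types, all the periods $\chi(\alpha)$ are then torsion. For surfaces this belongs to the theory of Looijenga~\cite{Lo} and Harbourne~\cite{Ha}. In higher dimension we need Cremona transformations with infinitely near base points. We treat them with sigma functions, which were used for distinct points in~\cite{KMNOY}.

The second is Proposition~\ref{prop:rigid}. Roughly speaking, two genus one curves through the same varying points must coincide if their periods move in a coset of an algebraic subgroup. It is proved by comparing the divisors along which the points degenerate.

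We combine these facts as follows. If Theorem~\ref{thm:A} failed, the counterexamples would be dense in a subvariety invariant under a finite-index subgroup of the Weyl group. The relative Manin--Mumford theorem of Gao and Habegger~\cite{GH} then shows that the periods along a Weyl orbit lie in a group of finite rank. This way of obtaining isogenies and linear relations, by applying~\cite{GH} to a section together with its pullbacks under birational self-maps, appears in the work of Dolce and Tropeano~\cite{DT} on finite orbits, which extends that of Corvaja, Tsimerman and Zannier~\cite{CTZ}. The Mordell--Lang theorem now supplies the coset, and all the points lie on a single curve. That case is excluded by Nikulin's finiteness theorem for $2$-reflective lattices.

\subsection{Comparison with results on Mori dream spaces}

Totaro~\cite{To} characterized finite generation for the base points of a pencil of plane cubics and of a net of quadrics in $\PP^3$. In our notation these configurations satisfy $\chi(\delta)=0$, so they lie in a proper closed subset. For $r=3$, Theorem~\ref{thm:B} follows from the known theory of rational elliptic surfaces; see~\cite{To,AL}. Its new content is the case of $\PP^3$ with $\chi(\delta)$ of arbitrary order, and the case of $\PP^5$.

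Choi, Li and Zhou asked whether a family with a Zariski-dense set of Mori dream fibres is generically a Mori dream morphism. Lee and Nagaoka~\cite{LN} recently gave a negative answer, using a family of rational surfaces. So the failure of finite generation at very general points does not formally imply Theorem~\ref{thm:A}. Theorem~\ref{thm:C} shows that, among the universal families of point blow-ups considered here, their phenomenon occurs exactly in the three affine types.

\paragraph{Organization of the paper.}
Section~\ref{sec:notation} fixes notation. Section~\ref{sec:markings} proves the two geometric facts above. Subsections~\ref{subsec:torsion} and~\ref{subsec:A} contain the proof of Theorem~\ref{thm:A}. Theorems~\ref{thm:B} and~\ref{thm:C} are proved in Subsections~\ref{subsec:B} and~\ref{subsec:C}.

\section{Notation and conventions}\label{sec:notation}

We work over $\C$. For the facts below see~\cite{DO,Mu} and, for root systems,~\cite{Kac}.

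\begin{itemize}
\item[$(1)$] We identify $\Pic(X_p)$ with $\Lambda=\Z H\oplus\Z E_1\oplus\dots\oplus\Z E_n$. This basis is orthogonal for the form with $H^2=r-2$ and $E_i^2=-1$. A dot always denotes this form. The \emph{simple roots} are
\[
\alpha_0=H-E_1-\dots-E_r,\qquad \alpha_i=E_i-E_{i+1}\quad(1\le i<n).
\]
They span the lattice $Q$. The reflections $s_i(D)=D+(D\cdot\alpha_i)\alpha_i$ generate the Weyl group $W$ of the diagram $T_{2,r,n-r}$, which fixes $K=-rH+(r-2)\sum E_i$. The \emph{roots} are the $W$-translates of the simple roots. They form a single orbit.

\item[$(2)$] In the affine types $(3,9)$, $(4,8)$, $(6,9)$, the null root $\delta$ is $-K$, $-K/2$, $-K/2$ respectively. We have $Q=\delta^\perp=Q_0\oplus\Z\delta$. Here $Q_0$ is the definite lattice spanned by the simple roots other than $\alpha_{n-1}$ (other than $\alpha_1$ if $r=6$). The roots are the vectors $\alpha+k\delta$, with $\alpha$ a root of $Q_0$ and $k\in\Z$. The group $W$ contains the translations
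\begin{equation}\label{eq:translation}
w_v(D)=D+(D\cdot\delta)v-\bigl(D\cdot v+\tfrac12(v\cdot v)(D\cdot\delta)\bigr)\delta,\qquad v\in Q_0 .
\end{equation}
In the types $(3,10)$ and $(4,9)$, the lattice $Q$ has signature $(1,n-1)$, and $W$ acts on the associated hyperbolic space with finite covolume.

\item[$(3)$] We write $M_{r,n}$ for the variety of ordered configurations in linear general position, modulo $\mathrm{PGL}_r$. The group $W$ acts birationally on $M_{r,n}$, on the right. The element $s_0$ acts by the Cremona transformation centred at the first $r$ points, and the other $s_i$ act by transpositions. If $p$ and $ps_i$ belong to $M_{r,n}$, their blow-ups are isomorphic in codimension one, compatibly with $s_i$.

\item[$(4)$] Gale duality is the isomorphism $p\mapsto p^\vee$ from $M_{r,n}$ to $M_{n-r,n}$ given on coordinate matrices by $(I\,|\,A)\mapsto({}^tA\,|\,I)$. It exchanges deletion of a point with projection from that point. It also exchanges Cremona transformations with complementary centres.

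\item[$(5)$] A \emph{genus one curve} is an integral projective curve $C$ of arithmetic genus one. It is \emph{normal} in $\PP^{r-1}$ if it is embedded by a complete linear system of degree $r$. We identify its smooth locus $C_{\rm reg}$ and $\Pic^0(C)$ with $\C/\Omega$. Here $\Omega$ is a lattice, $\pi i\Z$ or $0$, according as $C$ is smooth, nodal or cuspidal. Correspondingly, $\sigma(z)$ denotes the Weierstrass sigma function, $\sinh z$ or $z$.
\end{itemize}

\section{Markings of genus one curves and rigidity of periods}\label{sec:markings}

Points on a genus one curve are described by linear data, on which all of $W$ acts. We first attach a ring to such data, allowing the points to collide, and prove that it is invariant under non-nodal reflections. We then compare the data coming from two curves through the same points.

\subsection{Cremona invariance and nodal roots}

\begin{defn}
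A \emph{marking} of a genus one curve $C$ is a homomorphism $\chi\colon\Lambda\to\Pic(C)$ with $\deg\chi(H)=r$ and $\deg\chi(E_i)=1$. A root $\alpha$ is \emph{nodal} if $\chi(\alpha)=0$. We denote by $W_\chi\subseteq W$ the subgroup generated by the reflections in nodal roots.
\end{defn}

Write $L=\chi(H)$ and $\chi(E_i)=\cO(p_i)$, with $p_i\in C_{\rm reg}$. Then $L$ embeds $C$ in the space of lines of $V=H^0(L)^\vee$. The points $p_i$ need not be distinct. They are in linear general position exactly when no root of
\[
\Phi=\{E_a-E_b:a<b\}\cup\Bigl\{H-\sum_{i\in I}E_i:|I|=r\Bigr\}
\]
is nodal.

For $p\in C_{\rm reg}$, let $g(t)\in V\setminus\{0\}$ lift a local parametrization of $C$ at $p$. For a nonzero form $f$ on $V$ and $j\ge0$, put
\[
\nu_{p,j}(f)=\ord_t f\bigl(g(t)+t^jc\bigr),\qquad c\in V\text{ general}.
\]
Expand $f(g(t)+c)=\sum_l f_l(t;c)$, with $f_l$ homogeneous of degree $l$ in $c$. Then
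\begin{equation}\label{eq:min}
\nu_{p,j}(f)=\min_l\,(\ord_tf_l+jl).
\end{equation}
Thus $\nu_{p,j}$ is a valuation independent of $g$, and $j\mapsto\nu_{p,j}(f)$ is concave. Also $\nu_{p,0}=0$, and $\nu_{p,1}$ is the multiplicity at $p$. If $t_1=t_1(t)$ vanishes at $0$, then \eqref{eq:min} gives
\begin{equation}\label{eq:arc}
\ord_tf\bigl(g(t_1)+O(t^j)\bigr)\ge\nu_{p,j}(f).
\end{equation}

Put $I_i=\{l\le i:p_l=p_i\}$. For $D=dH-\sum m_iE_i$, let $R_\chi(D)$ be the space of forms $f$ of degree $d$ such that
\begin{equation}\label{eq:conditions}
\nu_{p_i,|I_i|}(f)\ge\sum_{l\in I_i}m_l\qquad(1\le i\le n).
\end{equation}
Then $R_\chi=\bigoplus_DR_\chi(D)$ is a $\Lambda$-graded ring. If the points are distinct, it is $\Cox(X_p)$.

\begin{thm}\label{thm:cremona}
Suppose that the simple root $\alpha_i$ is not nodal. Then there is a ring isomorphism $R_\chi\to R_{\chi\circ s_i}$ which maps degree $D$ to degree $s_iD$ and preserves the property of vanishing identically on $C$. If the configuration $p$ of $\chi$ is in linear general position, the configuration of $\chi\circ s_i$ is $ps_i$.
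\end{thm}

\begin{proof}
For $i\ge1$ we have $p_i\ne p_{i+1}$, and the identity on forms works. So let $i=0$ and $\chi'=\chi\circ s_0$. Choose $\tau\in\C\setminus\Omega$ representing $\chi(\alpha_0)$. The points of $\chi'$ are $p_l+\tau$ for $l\le r$ and $p_l$ for $l>r$. Put $e=D\cdot\alpha_0$. Then $s_0D$ has degree $d'=d+e$, and its multiplicities are $m_l+e$ for $l\le r$ and $m_l$ for $l>r$.

Let $Z=p_1+\dots+p_r$. For any point $p$, let $k_p$ be its multiplicity in $Z$, and let $M_p$ be the sum of the $m_l$ with $l\le r$ and $p_l=p$. Choose a representative $a\in\C$ of each point in the support of $Z$, and put
\[
\cA=\prod_a\C[z]/(z-a)^{k_a},\qquad
\theta(s)=\frac{\sigma(z-s+\tau)}{\sigma(z-s)}\in\cA .
\]
For $x\in\cA$ we write $x_a$ for its component at $a$ and $x(a)$ for its value there. In this component we use the variable $\varepsilon=z-a$.

Translating $s$ by $\Omega$ multiplies $\theta(s)$ by a scalar. Divide the $r$ Taylor coefficients of $\theta(s)$ by its value at $z=p_1$. The quotients are rational functions on $C$, regular at the singular point if there is one. Their poles are bounded by the divisor $Z-[p_1]+[p_1+\tau]$, whose class is $L$. They are linearly independent, since the coefficient of $\varepsilon^l$ in $\theta(s)_a$ has a pole of order exactly $l+1$ at $a$ and no other pole modulo $\Omega$. We may therefore take $V=\cA$ and $g(t)=t^{k_p}\theta(p+t)$. After the shift $z\mapsto z+\tau$, the function $\theta'=\theta^{-1}$ is the corresponding parametrization for $\chi'$. When $Z$ is reduced, inversion in $\cA$ is the standard Cremona transformation. This proves the last assertion.

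Below, $\lambda(t)$ denotes a holomorphic unit and $t_1(t)$ a function of order exactly one. By \eqref{eq:arc},
\begin{equation}\label{eq:arc2}
\ord_tf\bigl(\lambda\theta(p+t_1)+O(t^h)\bigr)\ge\nu_{p,k_p+h}(f)-k_pd\qquad(h\ge-k_p).
\end{equation}
For a holomorphic unit $u(\varepsilon,t)$, matching residues at $\varepsilon=t_1$ gives
\begin{equation}\label{eq:residue}
\frac{u}{t_1-\varepsilon}=\lambda\,\theta(a+t_1)_a+O(1).
\end{equation}
For $0\ne f\in R_\chi(D)$ define
\[
f'(x)=f(x^{-1})\prod_ax(a)^{k_ad-M_a}.
\]
This rational function is homogeneous of degree $d'$. We show that it belongs to $R_{\chi'}(s_0D)$. Primed valuations refer to $\chi'$.

\smallskip\noindent\emph{Step 1: $f'$ is a polynomial.}
Its only possible poles are the hyperplanes $x(a)=0$. Take an arc with $x_a=u(\varepsilon)(t-\varepsilon)$, where $u$ is a general unit, and with general constant components elsewhere. It crosses $x(a)=0$ transversally at a general point. By \eqref{eq:residue}, $x^{-1}=\lambda\theta(a+t)+O(1)$. Then \eqref{eq:arc2} gives $\ord f(x^{-1})\ge M_a-k_ad$, so $\ord f'(x)\ge0$.

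\smallskip\noindent\emph{Step 2: the conditions \eqref{eq:conditions} with index at most $r$.}
Fix $a$, put $k=k_a$, and let $1\le j\le k$. Let $m$ be the sum of the first $j$ multiplicities of $D$ at $a$. Put $h=k-j$ and $x=\theta'(a+\tau+t)+t^{-h}c$, with $c$ general. We need $\nu'_{a+\tau,j}(f')\ge m+je$, which is equivalent to
\begin{equation}\label{eq:step2}
\ord f'(x)\ge m-jd-hd'.
\end{equation}
Write $\theta'(a+\tau+t)_a=v/(t-\varepsilon)$ with $v$ a unit, and put $y=t^hx$. Then
\[
y_a=\frac{t^hv+c_a(t-\varepsilon)}{t-\varepsilon},
\]
and the other components of $y$ are holomorphic units.

If $h=0$, then $x^{-1}$ is holomorphic and $x(a)$ has order $-1$. This gives \eqref{eq:step2}. If $h\ge1$, the numerator equals $u(t_1-\varepsilon)$, where $u$ is a unit, $t_1$ has order one, and $t_1-t$ has order exactly $h$. So all the values $y(b)$ have order zero. Moreover
\[
y_a^{-1}=u^{-1}+(t-t_1)\frac{u^{-1}}{t_1-\varepsilon},
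\qquad\text{hence}\qquad
y^{-1}=t^h\bigl(\lambda\theta(a+t_1)+O(t^{-h})\bigr)
\]
by \eqref{eq:residue}. By \eqref{eq:arc2}, $\ord f'(y)\ge hd+m-kd=m-jd$. This is \eqref{eq:step2}.

\smallskip\noindent\emph{Step 3: the conditions with index $l>r$.}
Put $p=p_l$. Let $h\ge1$ be the number of indices in $I_l$ greater than $r$, and let $m$ be the sum of their multiplicities. Put $x=\theta'(p+t)+t^hc$, with $c$ general. We claim that
\begin{equation}\label{eq:step3}
x^{-1}=\lambda\theta(p+t_1)+O(t^h),\qquad \lambda=1+O(t^h),\quad t_1=t+O(t^h).
\end{equation}
In a component $b\ne p$, the function $\theta(p+t)_b$ is holomorphic, so $x_b^{-1}=\theta(p+t)_b+O(t^h)$. This agrees with \eqref{eq:step3} for any such $\lambda$ and $t_1$. If $p=a$ occurs in $Z$, write $\theta'(a+t)_a=v(\varepsilon,t)(t-\varepsilon)$. Then $x_a=u(t_1-\varepsilon)$, with $t_1=t+O(t^h)$ of order one and $u=v+O(t^h)$. Thus $x_a^{-1}=w\,\theta(a+t_1)_a$, where $w=v(\varepsilon,t_1)/u=1+O(t^h)$. Taking $\lambda=w|_{\varepsilon=t_1}$ proves the claim.

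By \eqref{eq:arc2}, $\ord f(x^{-1})\ge M_p+m-k_pd$. The value $x(b)$ has order $1$ if $b=p$, order $-1$ if $b=p-\tau$, and order $0$ otherwise, these equalities being taken modulo $\Omega$. With $k'=k_{p-\tau}$ we obtain $\ord f'(x)\ge m+M_{p-\tau}-k'd$. Therefore
\[
\nu'_{p,k'+h}(f')=\ord f'(x)+k'd'\ge m+M_{p-\tau}+k'e,
\]
which is the required condition.

\smallskip
The map $f\mapsto f'$ is linear and multiplicative, and the same construction for $\chi'$ is its inverse. Finally, $f'(\theta'(s))$ vanishes identically exactly when $f(\theta(s))$ does.
\end{proof}

\begin{cor}\label{cor:index}
Suppose that the points of $\chi$ are distinct and that $X_p$ has finitely many rigid prime divisors. Then $W_\chi$ has finite index in $W$.
\end{cor}

\begin{proof}
For any marking, call a class $D$ effective if $R_\chi(D)\ne0$. Call $D\ne0$ rigid if $\dim R_\chi(kD)=1$ for all $k\ge1$ and $D$ is not a sum of two nonzero effective classes. For distinct points, these are the classes of the rigid prime divisors.

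Put $\widehat E_i=E_i-E_l$ if $l$ is the next index with $p_l=p_i$, and $\widehat E_i=E_i$ if there is none. By \eqref{eq:conditions}, the effective classes of degree zero form the free monoid on the $\widehat E_i$. So the $\widehat E_i$ are rigid. Together with $K$ they form a basis of $\Lambda\otimes\Q$. As the marking varies, only finitely many such bases occur.

Let $w=s_{i_1}\cdots s_{i_k}$ be a reduced expression of an element of minimal length in its coset $W_\chi w$. None of the roots $s_{i_1}\cdots s_{i_{h-1}}\alpha_{i_h}$ is nodal, since left multiplication by the corresponding reflection deletes the $h$-th letter. Applying Theorem~\ref{thm:cremona} repeatedly gives $R_{\chi\circ w}(D)\simeq R_\chi(wD)$ for all $D$. So $w$ fixes $K$ and maps the classes $\widehat E_i$ of $\chi\circ w$ into the finite set of rigid classes of $\chi$. There are only finitely many such $w$.
\end{proof}

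\begin{lem}\label{lem:span}
In the affine types, if $W_\chi$ has finite index in $W$, then the nodal roots span $Q\otimes\Q$. In particular $\chi(Q)$ is finite.
\end{lem}

\begin{proof}
The span of the nodal roots contains $wD-D$ for all $w\in W_\chi$ and $D\in\Lambda$. The group $W_\chi$ contains $w_v$ for all $v$ in a finite-index sublattice of $Q_0$. In \eqref{eq:translation}, taking $D\in Q_0$ shows that the span contains $\delta$. Taking $D=H$ then shows that it contains every such $v$.
\end{proof}

The next lemma is used only for Theorem~\ref{thm:B}.

\begin{lem}\label{lem:fixed}
Let $\beta$ be a positive nodal root.
\begin{itemize}
\item[$(i)$] Some form in $R_\chi(\beta)$ does not vanish identically on $C$.
\item[$(ii)$] If $D\cdot\beta<0$, there are a positive nodal root $\beta_0$ and a nonzero $f_0\in R_\chi(\beta_0)$ such that $R_\chi(D)=f_0R_\chi(D-\beta_0)$.
\end{itemize}
\end{lem}

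\begin{proof}
We use induction on the height of $\beta$, for all markings at once.

If $\beta=\alpha_i$ with $i\ge1$, then $p_i=p_{i+1}$ and $1\in R_\chi(\beta)$. The inequality $D\cdot\beta<0$ means $m_i<m_{i+1}$. By concavity of $j\mapsto\nu_{p_i,j}(f)$, the $i$-th inequality in \eqref{eq:conditions} is then strict. So $R_\chi(D)=1\cdot R_\chi(D-\beta)$.

If $\beta=\alpha_0$, let $f_0$ be the linear form cutting out $Z=p_1+\dots+p_r$ on $C$. Then $\nu_{p,j}(f_0)=\min(j,k_p)$, so $f_0$ satisfies the conditions for $\alpha_0$ with equality. It remains to see that $f_0$ divides every $f\in R_\chi(D)$ when $(r-2)d<m_1+\dots+m_r$. By Riemann--Roch, $Z$ is in linearly general position in the hyperplane $\{f_0=0\}=\PP^{r-2}$. A scheme of length $r+1$ in linearly general position in $\PP^{r-2}$ lies on a rational normal curve~\cite[Theorem~1]{EH}. So such curves through $Z$ cover a dense subset of the hyperplane. By \eqref{eq:arc}, $f$ has more than $(r-2)d$ zeros on each of them. Hence $f$ vanishes on the hyperplane.

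If $\beta$ is not simple, choose $i$ with $\beta\cdot\alpha_i<0$. Then $s_i\beta$ is a positive root of smaller height. If $\alpha_i$ is not nodal, apply the induction hypothesis to $\chi\circ s_i$ and use Theorem~\ref{thm:cremona}; note that $s_i$ permutes the positive roots other than $\alpha_i$. If $\alpha_i$ is nodal, so is $s_i\beta$, and $\beta=s_i\beta+c\alpha_i$ with $c>0$. Then $(i)$ follows by multiplying forms. For $(ii)$, one of $s_i\beta$ and $\alpha_i$ has negative product with $D$.
\end{proof}

\subsection{Rigidity of periods}

In this subsection $(r,n)$ is $(3,8)$ or $(4,7)$. The root lattice is then the lattice $Q_0$ of the affine type $(r,n+1)$. Let $C$ be a smooth or nodal genus one curve, and put $G=\Pic^0(C)$ and $B=\Hom(Q_0,G)$. Every $x\in B$ extends to a marking, uniquely up to translation on $C$. If $x(\alpha)\ne0$ for all $\alpha\in\Phi$, we obtain a configuration $\mu(x)\in M_{r,n}$. Define $G'$, $B'$ and $\mu'$ in the same way for a second such curve $C'$.

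\begin{prop}\label{prop:rigid}
Let $A\subseteq B\times B'$ be a coset of a connected algebraic subgroup, and assume that $A$ surjects onto $B$. Suppose that $\mu(x)$ and $\mu'(x')$ are defined and equal for a Zariski-dense set of $(x,x')\in A$. Then there is an isomorphism of algebraic groups $\varphi\colon G\to G'$ such that $x'=\varphi\circ x$ on $A$.
\end{prop}

\begin{proof}
For $\alpha\in\Phi$, consider the divisors $D_\alpha=\{x(\alpha)=0\}$ and $D'_\alpha=\{x'(\alpha)=0\}$ on $A$. Each $D_\alpha$ is nonempty and reduced. Its components are cosets of one connected subgroup, which we call its direction. Distinct $\alpha$ give distinct directions, because $A\to B$ is surjective. Each $D'_\alpha$ is either empty, or reduced with a single direction.

Take a set $J$ of $r-2$ indices and four further indices $a,b,c,d$. Projection from the points indexed by $J$ is the double cover $C\to\PP^1$ given by $L(-\sum_Jp_j)$. Let $\ell\in\C/\Omega$ be the sum of the two points in a fibre. The cross-ratio of the images of $p_a,p_b,p_c,p_d$ is
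\[
\frac{\sigma(p_a-p_b)\,\sigma(p_c-p_d)\,\sigma(\ell-p_a-p_b)\,\sigma(\ell-p_c-p_d)}
{\sigma(p_a-p_c)\,\sigma(p_b-p_d)\,\sigma(\ell-p_a-p_c)\,\sigma(\ell-p_b-p_d)} .
\]
This follows from the product formula for $\wp(u)-\wp(v)$, or for $\cosh2u-\cosh2v$. The cross-ratio is a function on $M_{r,n}$, so we may compute its divisor on $A$ with either curve. We get
\[
\sum_{\alpha\in O}\pm D_\alpha=\sum_{\alpha\in O}\pm D'_\alpha ,
\]
where $O\subseteq\Phi$ consists of the eight roots in the formula. Eight directions occur on the left, and there are only eight terms on the right. Hence, for $\alpha\in O$, we have $D'_\alpha=D_\beta$ for some $\beta\in O$. The root $\beta$ is determined by $\alpha$, so it belongs to every set $O$ containing $\alpha$.

We claim that $\beta=\alpha$. A set $O$ involves $r+2<n$ indices, and we can choose $O\ni\alpha$ to avoid any given index not occurring in $\alpha$. So every index of $\beta$ occurs in $\alpha$. The only remaining possibility with $\beta\ne\alpha$ is that $\alpha=H-\sum_IE_i$ and $\beta=E_k-E_l$ with $k,l\in I$. This is excluded by writing $I=J\cup\{a,b\}$ with $\{a,b\}\ne\{k,l\}$.

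Thus $D'_\alpha=D_\alpha$. If we choose the origin of $A$ in this divisor, then $x(\alpha)$ and $x'(\alpha)$ are surjective homomorphisms with the same kernel. So $x'(\alpha)=\varphi_\alpha(x(\alpha))$ for an isomorphism $\varphi_\alpha\colon G\to G'$. For adjacent simple roots $\alpha$ and $\beta$ we have $\alpha+\beta\in\Phi$, and $(x(\alpha),x(\beta))$ takes all values in $G^2$. Hence $\varphi_\alpha=\varphi_{\alpha+\beta}=\varphi_\beta$. The Dynkin diagram is connected, so the proposition follows.
\end{proof}

\section{Finite generation on the space of configurations}

\subsection{Reduction to simultaneous torsion conditions}\label{subsec:torsion}

Deleting a point preserves $N$-generality. So does projecting from a point, since a Cremona transformation of the projection lifts to one whose centre contains that point. Both operations also preserve finiteness of the set of rigid prime divisors. Indeed, the strict transform of a rigid prime divisor is rigid, and so is the cone over a non-exceptional one.

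If $(r,n)$ is indefinite, then $(r,n-r)$ is componentwise at least one of $(3,7)$, $(7,3)$, $(4,5)$, $(5,4)$. It therefore suffices to prove Theorem~\ref{thm:A} in these four cases, which form two Gale dual pairs.

In this subsection and the next, $(r,n)$ is $(3,10)$ or $(4,9)$, and $M=M_{r,n}$. Put
\[
\fF=\{p\in M:\ X_p\text{ or }X_{p^\vee}\text{ has finitely many rigid prime divisors}\}.
\]
Gale duality preserves $N$-generality. So we must show that $\fF$ contains no $N$-general point for $N$ large. By conventions $(3)$ and $(4)$, if $p\in\fF$ and $ps_i\in M$, then $ps_i\in\fF$.

Omitting one point gives the affine type $(3,9)$ or $(4,8)$. We write $Q_{\rm aff}=Q_0\oplus\Z\delta$ for its root lattice. Call an index $i$ \emph{good} for $p$ if the points other than $p_i$ lie in the smooth locus of a genus one normal curve.

\begin{lem}\label{lem:good}
Every $2$-general $p\in M$ has at least two good indices.
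\end{lem}

\begin{proof}
Let $r=3$. No three of the points are collinear, no six lie on a conic, and no cubic through nine of them is singular at one of those nine. Indeed, a quadratic transformation reduces each of these degeneracies to the preceding one. Hence any cubic through nine of the points is integral and smooth at them, and every index is good.

Let $r=4$. No four of the points are coplanar. No seven lie on a twisted cubic, and no quadric singular at one of them contains seven others, since one Cremona transformation would then produce four coplanar points. Fix a quadric $S$ through all nine points. It is irreducible and smooth at these points. For each $i$, let $C_i$ be the intersection of $S$ with another quadric through the points other than $p_i$. If $C_i$ is integral, then $i$ is good, because a singular point of $C_i$ is singular on some quadric containing $C_i$.

Suppose that $C_i$ is not integral. A line, a conic and a cubic contain at most $2$, $3$ and $6$ marked points respectively. So $C_i$ consists of four lines with two marked points each, or of a twisted cubic $T_i$ with six and a line $\ell_i$ with the other two. The first case gives four coplanar points, as $C_i$ is connected. In the second case $T_i\cap\ell_i$ has length two, by the genus formula.

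These lines $\ell_i$ are distinct. For if $\ell_i=\ell_j$ with $i\ne j$, then every quadric containing $C_j$ meets $T_i$ in length at least $5+2$. So $T_i=T_j$, and this cubic contains seven marked points.

Finally, $S$ contains at most four lines joining two marked points. Indeed, two such lines can meet only at a marked point. So there is at most one if $S$ is a cone. If $S$ is smooth, there are at most four in one ruling, and at most two in each ruling if both rulings occur. Thus at least five indices are good.
\end{proof}

\begin{lem}\label{lem:torsion}
Let $p\in\fF$.
\begin{itemize}
\item[$(i)$] Suppose that all the points, or all but one, lie in the smooth locus of a genus one normal curve, with marking $\chi$. Then $W_\chi$ has finite index in the Weyl group of the corresponding type.
\item[$(ii)$] If $\chi$ is a marking attached to a good index, then $\chi(Q_{\rm aff})$ is finite.
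\item[$(iii)$] For every $m\ge1$ there is an integer $N(m)$, independent of $p$, such that $m\chi(\delta)\ne0$ in $(ii)$ whenever $p$ is $N(m)$-general.
\end{itemize}
\end{lem}

\begin{proof}
Let $q$ be the configuration of the points in question. By the behaviour under deletion and projection, $X_q$ or $X_{q^\vee}$ has finitely many rigid prime divisors. In the first case, $(i)$ is Corollary~\ref{cor:index}.

In the second case, let $Z$ be the sum of the points of $q$ on the curve. The exact sequence
\[
0\longrightarrow H^0(L)\longrightarrow L|_Z\longrightarrow H^0(L^{-1}(Z))^\vee\longrightarrow0
\]
shows that $q^\vee$ is given by the marking $\chi^\vee$ with the same points and with line bundle $L^{-1}(Z)$. This is Goppa duality; see~\cite{EP}. The two root systems are identified by the isometry
\[
E_a-E_b\longmapsto E_b-E_a,\qquad H-\sum_{i\in I}E_i\longmapsto H-\sum_{i\notin I}E_i,
\]
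under which $\chi^\vee$ corresponds to $-\chi$. So the nodal roots correspond, and Corollary~\ref{cor:index} applied to $\chi^\vee$ proves $(i)$. Part $(ii)$ follows from Lemma~\ref{lem:span}.

For $(iii)$, choose finitely many representatives $w_k\alpha_1$ of the affine roots modulo $m\delta$. There is a nodal root by Lemma~\ref{lem:span}. If $m\chi(\delta)=0$, then some $w_k\alpha_1$ is nodal, so the first two points of $\chi\circ w_k$ coincide. By the last assertion of Theorem~\ref{thm:cremona}, this is impossible when $N(m)$ exceeds the lengths of all the $w_k$.
\end{proof}

\subsection{Non-density in the indefinite case}\label{subsec:A}

We use three known theorems. The first is relative Manin--Mumford and the second is Mordell--Lang.

\begin{thm}[{\cite[Theorem~1.1]{GH}}]\label{thm:GH}
Consider an abelian scheme of relative dimension $g$ over a smooth irreducible quasi-projective complex variety $Y$, and a section whose multiples are Zariski dense. If the section takes torsion values on a Zariski-dense subset of $Y$, then $g\le\dim Y$.
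\end{thm}

\begin{thm}[\cite{McQ}]\label{thm:ML}
In a complex semiabelian variety, the Zariski closure of any subset of a subgroup of finite rank is a finite union of cosets of connected algebraic subgroups.
\end{thm}

\begin{thm}[\cite{Ni}]\label{thm:Nikulin}
For $\rho\ge5$, there are only finitely many isometry classes of even lattices of signature $(1,\rho-1)$ in which the reflections in vectors of square $-2$ generate a finite-index subgroup of the orthogonal group.
\end{thm}

Suppose, for a contradiction, that $\fF$ contains $N$-general points for every $N$. Then so does some irreducible component $Y$ of its Zariski closure in $M$. The $N$-general points form a dense open subset of $Y$ for each $N$. Hence a very general point of $Y$ is Cremona general.

Each $s_i$ is an involution of an open subset of $M$ containing all Cremona general points, and it preserves $\fF$ there. So $W$ permutes the finitely many components of $\overline\fF$ which contain a Cremona general point. The stabilizer $\Gamma$ of $Y$ thus has finite index in $W$, and it acts birationally on $Y$.

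By Lemma~\ref{lem:good}, after renumbering we may assume that $n-1$ and $n$ are good for a dense set of points of $\fF\cap Y$. For these points $\chi(\delta)\ne0$, once we discard those which are not $N(1)$-general. So every cubic (if $r=3$) or quadric (if $r=4$) through the relevant $n-1$ points contains the curve. By semicontinuity and constructibility, there is a smooth dense open subset $Y^\circ\subseteq Y$ over which we have families of uniquely determined genus one normal curves
\[
C\ni p_1,\dots,p_{n-2},p_{n-1},\qquad C'\ni p_1,\dots,p_{n-2},p_n,
\]
smooth at the indicated points. Let $\chi,\chi'$ be their markings and $G,G'$ their relative groups $\Pic^0$. We may assume that the singularity type is constant in each family.

By Lemma~\ref{lem:torsion}, the sections $\chi(\alpha)$ and $\chi'(\alpha)$, for $\alpha\in Q_{\rm aff}$, take torsion values on $\fF\cap Y^\circ$. By the same lemma, $\chi(\delta)$ and $\chi'(\delta)$ are not torsion sections. As $\mathbb G_a$ is torsion-free, neither family is cuspidal.

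Let $k_0\subseteq\C$ be a countable algebraically closed field of definition for these data. Fix a point $y\in Y^\circ$ which is generic over $k_0$. Then every $y\gamma$, for $\gamma\in\Gamma$, is defined, is generic over $k_0$, and lies in $Y^\circ$. Also $\chi_y(\delta)$ has infinite order.

\begin{prop}\label{prop:rank}
After replacing $\Gamma$ by a subgroup of finite index, we have $G_{y\gamma}\simeq G_y$ for all $\gamma\in\Gamma$. Moreover, the points
\[
\varphi(\chi_{y\gamma}(\alpha)),\qquad \gamma\in\Gamma,\quad\alpha\in Q_{\rm aff},\quad\varphi\colon G_{y\gamma}\xrightarrow{\ \sim\ }G_y,
\]
generate a subgroup of finite rank in $G_y$. The same holds for $G'$ and $\chi'$.
\end{prop}

\begin{proof}
Put $F=\C(Y)$. Since $y$ is generic over $k_0$, it suffices to prove the corresponding statements for the pullbacks $\gamma^*G$ and $\gamma^*\chi$ over $\overline F$.

For $\gamma_1,\dots,\gamma_s\in\Gamma$, consider the section $\xi=(\gamma_h^*\chi(\alpha_i))_{h,i}$ of $\prod_h(\gamma_h^*G)^{n-1}$, where $\alpha_i$ runs over the simple roots of $Q_{\rm aff}$. It is defined on a dense open subset of $Y$. By invariance of $\fF$, it takes torsion values on a dense subset. We claim that, on the geometric generic fibre,
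\begin{equation}\label{eq:bound}
\dim\overline{\Z\xi}\le\dim Y .
\end{equation}
If $G$ is elliptic, the identity component of $\overline{\Z\xi}$ spreads out to an abelian scheme generated by a multiple of $\xi$, and Theorem~\ref{thm:GH} applies. If $G$ is a torus, we split the tori by a finite cover and regard $\xi$ as a morphism to a fixed torus. By Theorem~\ref{thm:ML}, the closure of its image is a torsion coset. This coset has dimension at most $\dim Y$, which gives \eqref{eq:bound}.

Suppose that $G$ is elliptic. If the curves $\gamma_h^*G$ are pairwise non-isogenous over $\overline F$, then $(\gamma_h^*\chi(\delta))_h$ generates a dense subgroup of their product. So $s\le\dim Y$. A finite-index subgroup of $\Gamma$ therefore fixes the isogeny class of $G$.

Let $j\in F$ be the $j$-invariant of $G$. If $j$ is constant, it is fixed by $\Gamma$. Otherwise, let $\gamma$ belong to the above subgroup. Then $j$ and $\gamma^*j$ satisfy a modular equation of some level $m$. This equation is irreducible over $\C(j)$ and has degree at least $m$. The algebraic closure of $\C(j)$ in $F$ is finite over $\C(j)$, so $m$ is bounded. Thus $j$ has a finite orbit, and we may assume that $\Gamma$ fixes it.

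Now $\gamma^*G\simeq G$ over $\overline F$ for all $\gamma$; for tori this is automatic. By \eqref{eq:bound}, any finite set of the points $\varphi(\gamma^*\chi(\alpha))$ spans an $\operatorname{End}(G_{\overline F})$-module of rank at most $\dim Y$. The group they all generate has rank at most $2\dim Y$. The proof for $G'$ is identical.
\end{proof}

\begin{prop}\label{prop:onecurve}
The curves $C$ and $C'$ coincide over a dense open subset of $Y$.
\end{prop}

\begin{proof}
The lattice $Q_0$ is the root lattice of the first $n-2$ points, which lie on both curves. Put $B=\Hom(Q_0,G_y)$ and $B'=\Hom(Q_0,G'_y)$. Let $\Sigma\subseteq B\times B'$ be the set of pairs
\[
\bigl(\varphi\circ\chi_{y\gamma}|_{Q_0},\ \varphi'\circ\chi'_{y\gamma}|_{Q_0}\bigr),
\]
for all $\gamma\in\Gamma$ and all isomorphisms $\varphi\colon G_{y\gamma}\to G_y$ and $\varphi'\colon G'_{y\gamma}\to G'_y$. An isomorphism between the groups $\Pic^0$ of two genus one curves is induced by an isomorphism of the curves, and the image of one smooth point can be prescribed. Hence $\mu(x)=\mu'(x')$ on $\Sigma$: both sides are the first $n-2$ points of $y\gamma$.

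For $v$ in a finite-index sublattice of $Q_0$, the translation $w_v$ attached to the first $n-1$ points belongs to $\Gamma$. By Theorem~\ref{thm:cremona}, the marked curve $C$ at $yw_v$ is $(C_y,\chi_y\circ w_v)$. By \eqref{eq:translation},
\[
\chi_y(w_v\alpha)=\chi_y(\alpha)-(\alpha\cdot v)\chi_y(\delta)\qquad(\alpha\in Q_0).
\]
Since $\chi_y(\delta)$ has infinite order, these points are Zariski dense in $B$. So $\Sigma$ has dense image in $B$.

By Proposition~\ref{prop:rank} and Theorem~\ref{thm:ML}, the irreducible components of $\overline\Sigma$ are cosets. One of them surjects onto $B$, and Proposition~\ref{prop:rigid} applies to it. So for some $\gamma\in\Gamma$ there is an isomorphism $G_{y\gamma}\to G'_{y\gamma}$ carrying $\chi_{y\gamma}|_{Q_0}$ to $\chi'_{y\gamma}|_{Q_0}$.

Realize it by an isomorphism $C_{y\gamma}\to C'_{y\gamma}$ sending $p_1$ to $p_1$. The roots $\alpha_1,\dots,\alpha_{n-3}$ show that it sends $p_i$ to $p_i$ for all $i\le n-2$. The root $\alpha_0$ shows that it matches the hyperplane bundles. It is therefore induced by a projective transformation fixing $n-2\ge r+1$ points in linear general position. This transformation is the identity, so $C_{y\gamma}=C'_{y\gamma}$. The proposition follows because $y\gamma$ is generic over $k_0$.
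\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Shrink $Y^\circ$ so that $C=C'$, and let $p\in\fF\cap Y^\circ$. All $n$ points lie in the smooth locus of $C_p$, so $\chi_p$ extends to a marking of type $(r,n)$. By Lemma~\ref{lem:torsion}$(i)$, its nodal reflection group has finite index in $W$. This group thus has finite covolume on hyperbolic space, and acts irreducibly on $Q\otimes\mathbb R$.

The nodal roots therefore generate a sublattice $Q_p\subseteq Q$ of finite index. Their reflections generate a subgroup of finite covolume in the discrete group $\mathrm O(Q_p)$, hence of finite index. By Theorem~\ref{thm:Nikulin}, the discriminant of $Q_p$ is bounded independently of $p$. So is the index $[Q:Q_p]$.

Since $\chi_p$ vanishes on $Q_p$, there is an $m\ge1$ such that $m\chi_p(\delta)=0$ for all $p\in\fF\cap Y^\circ$. But this set contains $N(m)$-general points, contradicting Lemma~\ref{lem:torsion}$(iii)$. Hence $\fF$ contains no $N$-general point for some $N$. By the reduction in Subsection~\ref{subsec:torsion}, the larger of the two constants obtained for $(3,10)$ and $(4,9)$ works for every indefinite pair.
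\end{proof}

\subsection{The criterion in the affine case}\label{subsec:B}

We return to the setting of Theorem~\ref{thm:B} and write $X=X_p$. We need two results from the minimal model program.
\begin{itemize}
\item A projective klt pair $(X,\Delta)$ with $\kappa(K_X+\Delta)\ge\max(0,\dim X-3)$ has a good minimal model~\cite{Fi}.
\item Let $X\to T$ be a projective morphism of normal quasi-projective varieties, with $X$ $\Q$-factorial. If finitely many pairs $(X,\Delta_i)$ are klt, with $\Q$-boundaries big over $T$, then the multigraded section algebra of the divisors $K_X+\Delta_i$ is finitely generated over $\cO_T$~\cite[Corollary~1.1.9]{BCHM}.
\end{itemize}
As usual, finite generation of the section ring over a rational polyhedral cone does not depend on the chosen generators of the cone.

\begin{lem}\label{lem:lc}
There is a divisor $S\in|-K_X|$ such that $(X,S)$ is log canonical and every log canonical centre contains the strict transform of $C$. For $r=4,6$, it is the sum of two members of a pencil in $|\delta|$ whose general member is irreducible and contains that curve.
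\end{lem}

\begin{proof}
It suffices to construct such an anticanonical divisor on $\PP^{r-1}$, with multiplicity $r-2$ at each point of $C$. Its strict transform is then its crepant pullback. For $r=3$, take $C$. For $r=4$, take two general quadrics containing $C$; they are smooth and meet transversally.

Let $r=6$. The secant variety of $C$ is a complete intersection of two cubics and is smooth away from $C$; see~\cite{BH} and~\cite[Proposition~5.1]{GP}. The cubics of this pencil are singular at every $x\in C$, since they contain the cone over $C$ with vertex $x$. None has a triple point at $x$. Otherwise, projection from $x$ would give a cubic containing the secant variety of an elliptic normal quintic, which is an irreducible hypersurface of degree five.

So the quadratic parts at $x$ form a pencil of quadrics in the projectivized normal space $\PP^3$ of $C$. They contain the projection of $C$ from its tangent line at $x$. This projection is a smooth elliptic quartic, so they cut it out transversally. On the blow-up of $\PP^5$ along $C$, the base scheme of the pencil is therefore smooth of codimension two and transversal to the exceptional divisor $E$.

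By Bertini, two general members together with $E$ form a simple normal crossing divisor. This divisor is the crepant pullback of the sum of the two cubics. The image of each of its strata contains $C$, which proves the lemma.
\end{proof}

\begin{lem}\label{lem:big}
If $D\cdot\delta>0$, then $D+k\delta$ is big on $X$ for all large $k$.
\end{lem}

\begin{proof}
The classes $w_vH$ are effective for Cremona general points, hence on $X$ by semicontinuity. Modulo $\delta$ they equal $H+(H\cdot\delta)v$. So, modulo $\Q\delta$, every rational class with positive product with $\delta$ is a nonnegative rational combination of them. As $\delta$ is effective, such a class becomes $\Q$-effective after adding a large multiple of $\delta$. Apply this to $D$ minus a small ample class.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The implication $(i)\Rightarrow(ii)$ is clear. Corollary~\ref{cor:index} and Lemma~\ref{lem:span} give $(ii)\Rightarrow(iii)$.

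Assume $(iii)$. Choose positive nodal roots $\beta_1,\dots,\beta_n$ spanning $Q\otimes\Q$. As $\chi(Q)$ is finite, we can choose $m\ge1$ such that $m\chi(\delta)=0$ and all the $m\delta-\beta_i$ are positive nodal roots. By Lemma~\ref{lem:fixed}$(i)$, there is a divisor $\Theta\in|m\delta|$ not containing the strict transform of $C$.

\smallskip\noindent\emph{Step 1: reduction to a polyhedral cone.}
Let $P$ be the cone defined by
\[
D\cdot H\ge0,\qquad 0\le D\cdot\beta_i\le m\,(D\cdot\delta)\quad(1\le i\le n).
\]
A class of $P$ orthogonal to $\delta$ is orthogonal to $Q$, so it is a nonnegative multiple of $\delta$. Thus $P$ is spanned by $\delta$ and finitely many integral classes $D_1,\dots,D_s$ with $D_i\cdot\delta>0$.

Consider a prime divisor whose class $D$ is not in $P$. By Lemma~\ref{lem:fixed}$(ii)$, $D$ is a positive nodal root and $h^0(D)=1$. Then $D-m\delta$ is a nodal root. It cannot be positive, since the unique divisor of class $D$ would then decompose by Lemma~\ref{lem:fixed}$(i)$. This leaves finitely many $D$. It therefore suffices to prove that $\bigoplus_{D\in P\cap\Lambda}H^0(X,D)$ is finitely generated.

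\smallskip\noindent\emph{Step 2: making $\delta$ semiample.}
The divisor $\Theta$ contains no log canonical centre of the pair in Lemma~\ref{lem:lc}. Replacing a small fraction of $S$ by the equivalent multiple of $\Theta$ gives a klt pair $(X,\Delta)$ with $K_X+\Delta\sim_\Q0$.

For $r=6$ we have $\kappa(\delta)\ge2$. Indeed, let $g_1,g_2$ span the pencil of cubics, and let $g$ define $\Theta$. If $g/g_1^m$ were algebraic over $\C(g_2/g_1)$, it would be constant on a general member of the pencil. Then $g$ would vanish on $C$, which is false.

So in all three cases $(X,\Delta+\eta\Theta)$ has a $\Q$-factorial good minimal model $X'$, for small rational $\eta>0$. The stable base locus of $\delta$ contains no divisor: use the pencil if $r=4,6$, and use $mS$ and $\Theta$ if $r=3$. Hence $X\dashrightarrow X'$ is an isomorphism in codimension one. The transformed pair $(X',\Delta')$ is klt with $K_{X'}+\Delta'\sim_\Q0$. There is a contraction $\pi\colon X'\to T$ with $k\delta=\pi^*\cO_T(1)$, for some $k\ge1$ and a very ample $\cO_T(1)$.

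\smallskip\noindent\emph{Step 3: finite generation.}
Let $D\cdot\delta>0$. By Lemma~\ref{lem:big}, there is a big effective $\Q$-divisor $\Xi\sim_\Q-K_{X'}+\epsilon D$, for some rational $\epsilon>0$. For small rational $\eta>0$, the boundary $\Delta_D=(1-\eta)\Delta'+\eta\Xi$ is klt and big, and
\[
K_{X'}+\Delta_D\sim_\Q\eta\epsilon D .
\]
So any finite set of such classes has a finitely generated section algebra, both over $T$ and over $\C$.

Put $D_i'=D_i+lk\delta$ with $l$ large. By finite generation over $T$ for the $D_i$, the algebra
\[
\mathcal R=\bigoplus_{u\in\mathbb N^s}\pi_*\cO_{X'}\Bigl(\sum u_iD_i'\Bigr)
\]
is generated over $\cO_T$ by finitely many global sections. It is thus a coherent sheaf on $T\times\mathbb A^b$ for some $b$. By Serre's finiteness theorem, the ring $\bigoplus_{j\ge0}H^0(T,\mathcal R(j))$ is finitely generated. This proves finite generation over the cone spanned by $\delta$ and the $D_i'$.

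Finite generation over the cone spanned by the $D_i$ and the $D_i'$ follows from the statement over $\C$. These two cones cover $P$, so $(i)$ holds.
\end{proof}

\subsection{Finite generation is dense in the affine case}\label{subsec:C}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
A dense open subset of the Grassmannian is a torus bundle over $M_{r,n}$, and over it the ring of invariants is $\Cox(X_p)$~\cite{Mu}. So we may work on $M_{r,n}$. The finite types are covered by~\cite[Theorem~1.3]{CT}, and the indefinite types by Theorem~\ref{thm:A}.

Let $(r,n)$ be affine. A general configuration lies on a smooth elliptic normal curve. This is clear for $r=3,4$, and follows for $r=6$ by Goppa duality, as in Lemma~\ref{lem:torsion}. Fix such a curve and put $G=\Pic^0(C)$. By Theorem~\ref{thm:B}, it suffices to show that the homomorphisms of Example~\ref{ex:cyclic} are Zariski dense in $\Hom(Q,G)$. Using $Q=\Z\delta\oplus Q_0$, they form the set
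\[
\bigcup_{q\ \mathrm{torsion}}\{q\}\times(\Z q)^{n-1}\subseteq G^n .
\]
Map $G^n$ to $(\PP^1)^n$ by a double cover in each factor, and suppose that a polynomial vanishes at the finite points of the image of this set. For $q$ of large order, its restriction to the fibre over $q$ vanishes on a product of sets larger than its degree. So it vanishes on the whole fibre. There are infinitely many such fibres, hence the polynomial is zero.
\end{proof}

\end{document}
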